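# A short proof of Tevelev's theorem on subalgebras of generic anticommutative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tevelev described the subalgebras of a generic $n$-dimensional algebra with an alternating $k$-linear product. We prove his theorem in full without representation theory, coherent cohomology or Schubert calculus. Irreducibility holds because two distinct $k$-planes impose independent conditions on the product. The counting formula is one coefficient of an identity between Vandermonde determinants.

## 1. Introduction

Let $V=\mathbb C^n$ and $1<k<n-1$. A *$k$-argument anticommutative algebra* on $V$ is an element $A$ of $\mathcal A=\operatorname{Hom}(\Lambda^kV,V)$. A subspace $U\subset V$ is a *subalgebra* if $A(\Lambda^kU)\subset U$. We set $1/t!=0$ for $t<0$.

**Theorem** (Tevelev [T2, Theorem 1]). *For all $A$ in a dense Zariski open subset of $\mathcal A$, the following hold.*

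(i) *Every subspace of dimension $m<k$ is a subalgebra.*

(ii) *There is no subalgebra of dimension $m$ with $k+1<m<n$.*

(iii) *The $k$-dimensional subalgebras form a smooth irreducible subvariety of $\operatorname{Gr}(k,V)$ of dimension $(k-1)(n-k)$.*

(iv) *There are finitely many $(k+1)$-dimensional subalgebras, and their number is*

$$
N=\sum_{\mu\subset\lambda}(-1)^{|\mu|}\,
\frac{(\lambda_1+k)!\,(\lambda_2+k-1)!\cdots\lambda_{k+1}!}{(\mu_1+k)!\,(\mu_2+k-1)!\cdots\mu_{k+1}!}\,
(|\lambda|-|\mu|)!\,
\left[\det_{1\le i,j\le k+1}\frac1{(i-j+\lambda_j-\mu_i)!}\right]^2 .
$$

*The sum is over integer sequences $n-k-1\ge\lambda_1\ge\dots\ge\lambda_{k+1}\ge0$ and $\mu_1\ge\dots\ge\mu_{k+1}\ge0$ with $\mu_i\le\lambda_i$ for all $i$, and $|\cdot|$ denotes the sum of the parts.*

(v) *There is at least one $(k+1)$-dimensional subalgebra.*

(vi) *If $k=n-2$, then $N=\bigl(2^n-(-1)^n\bigr)/3$.*

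### Previous work

The case $k=2$ was studied in [T1]. The only proof of the full theorem that I know is the one in [T2], which reappears in the survey [T3, §10.2]. It realizes subalgebras as zeros of a section of a vector bundle on a Grassmannian, and has three substantial steps.

- Irreducibility in (iii) uses the Koszul resolution of the zero locus and the Borel–Weil–Bott theorem.
- Part (iv) is a computation in Schubert calculus. It quotes Lascoux's formula for the Chern classes of a tensor product, the Giambelli formula, the duality between determinants in Chern and Segre classes, and the determinantal formula for the degree of a product of two Schubert classes.
- Part (vi) is deduced from (iv) by evaluating the determinants and the resulting double sum.

### What is new

The statement is Tevelev's. The contribution here is to replace each of these three steps by a short direct argument.

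- Irreducibility follows from the linear independence of two distinct Plücker vectors (§3).
- In the fixed-point formula for $N$, each term is a ratio of two Vandermonde determinants. Clearing the denominator and reading off one coefficient gives (iv), using only the multinomial theorem and the Cauchy–Binet formula (§4).
- Substituting roots of unity in the same fixed-point formula gives (vi), independently of (iv).

We keep from [T2] the vector bundle, the incidence variety and the test algebra for (v). Everything we need about them is proved in §2. The further results of [T2], on discriminants and regular algebras, are not considered here.

The techniques have precedents. Passing to pairs of points is familiar from proofs of Bertini's irreducibility theorem [J]. Integrals over Grassmannians are computed as coefficients of polynomials in [DM] and [H]. The binomial expansion of an alternant underlies Lascoux's formulas [L]; see also [BRT, §4].

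### Tools

Besides basic facts about varieties and Sard's theorem, we use two textbook results.

**Ehresmann's theorem.** A proper submersion of manifolds is a locally trivial fibration.

**Bott's residue formula** ([B]; see [ES, §2]). Let $\mathbb C^*$ act with finitely many fixed points on a smooth projective variety $G$. Let $E$ be an equivariant vector bundle of rank $\dim G$. The number of zeros of any algebraic section of $E$ transverse to the zero section is

$$
\int_Gc_{\rm top}(E)=\sum_{p\text{ fixed}}\frac{\text{product of the weights of }E_p}{\text{product of the weights of }T_pG}.
$$

We need the fixed-point sum only for a Grassmannian, where it has a one-paragraph proof. This is recalled in §5.

## 2. Dimension, smoothness and existence

Part (i) holds because $\Lambda^kU=0$ when $\dim U<k$.

Fix $m$ with $k\le m<n$ and put $G=\operatorname{Gr}(m,V)$. Let $E$ be the vector bundle on $G$ with fibres

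$$E_U=\operatorname{Hom}(\Lambda^kU,V/U).$$

An algebra $A$ defines a section $s_A(U)=A|_{\Lambda^kU}\bmod U$. Its zero set $Z(A)$ is the set of $m$-dimensional subalgebras.

For each $U$, the linear map $A\mapsto s_A(U)$ is onto $E_U$. Hence

$$X=\{(A,U)\in\mathcal A\times G: s_A(U)=0\}$$

is a vector bundle over $G$. In particular $X$ is smooth of dimension $\dim\mathcal A+d$, where

$$d=\dim G-\operatorname{rank}E=(n-m)\left(m-\binom mk\right).$$

The projection $\pi:X\to\mathcal A$ is proper, with fibres $Z(A)$. By Sard's theorem, its regular values form a dense Zariski open set $\Omega_m$. We prove the theorem for $A\in\bigcap_m\Omega_m$. For $A\in\Omega_m$, the fibre $Z(A)$ is empty or smooth of pure dimension $d$.

The tangent space to $X$ at $(A,U)$ consists of the pairs $(B,\xi)\in\mathcal A\oplus T_UG$ with $s_B(U)+ds_A(\xi)=0$. Since $s_B(U)$ ranges over all of $E_U$,

$$
d\pi\text{ is onto at }(A,U)\iff ds_A:T_UG\to E_U\text{ is onto}.\tag{1}
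$$

Thus $s_A$ is transverse to the zero section for $A\in\Omega_m$.

**The case $m\ge k+2$.** Here $2\le k\le m-2$, so $\binom mk\ge\binom m2>m$. Hence $d<0$, which proves (ii).

**The cases $m=k$ and $m=k+1$.** Here $d=(k-1)(n-k)$ and $d=0$, respectively. We show that $Z(A)$ is never empty.

Write $V=U\oplus W$ with $\dim U=m$, and let $p:V\to U$ be the projection. Since $\binom mk\le m$, there is an injective linear map $\alpha:\Lambda^kU\to U$. Put $A_0=\alpha\circ\Lambda^kp$.

The graphs $\Gamma_\varphi$ of the maps $\varphi\in\operatorname{Hom}(U,W)$ form a chart of $G$ around $U$. Identify $\Gamma_\varphi$ with $U$ by $p$, and $V/\Gamma_\varphi$ with $W$ by $u+w\mapsto w-\varphi(u)$. Then

$$s_{A_0}(\Gamma_\varphi)=-\varphi\circ\alpha\in\operatorname{Hom}(\Lambda^kU,W).$$

This map is linear in $\varphi$, and it is surjective because $\alpha$ is injective. By (1), $\pi$ is a submersion at $(A_0,U)$. So the Zariski closed set $\pi(X)$ has an interior point, and therefore equals $\mathcal A$.

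This proves (v), the finiteness in (iv), and all of (iii) except irreducibility.

## 3. Irreducibility

Let $m=k$. If $U\ne U'$, then $\Lambda^kU$ and $\Lambda^kU'$ are distinct lines in $\Lambda^kV$. A linear map can be prescribed independently on two distinct lines, so the evaluation map $\mathcal A\to E_U\oplus E_{U'}$ is onto. Therefore

$$\{(A,U,U')\in\mathcal A\times G\times G:\ U,U'\in Z(A),\ U\ne U'\}$$

is a vector bundle over the irreducible variety $(G\times G)\setminus\text{diagonal}$. Let $Y$ be its Zariski open subset defined by $A\in\Omega_k$. Then $Y$ is irreducible, hence connected in the classical topology.

Consider the following condition on a point $(A,U,U')$ of $Y$:

$$U\text{ and }U'\text{ lie in the same connected component of }Z(A).$$

By Ehresmann's theorem, $\pi$ is locally trivial over $\Omega_k$, so this condition defines an open and closed subset of $Y$. That subset is nonempty, because $Z(A)$ is a nonempty manifold of positive dimension. Hence it is all of $Y$.

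So for every $A\in\Omega_k$, the smooth variety $Z(A)$ is connected, and therefore irreducible. This completes the proof of (iii).

## 4. The count

Let $m=k+1$. Take a basis $e_0,\dots,e_{n-1}$ of $V$ and distinct integers $x_0,\dots,x_{n-1}$, and let $\mathbb C^*$ act on $e_i$ with weight $-x_i$. The fixed points of $G$ are the coordinate subspaces $\langle e_i:i\in I\rangle$, where $I$ runs over the $m$-element subsets of $\{0,\dots,n-1\}$.

Put $h_I=\sum_{i\in I}x_i$. At the fixed point $I$, the tangent space $\operatorname{Hom}(U,V/U)$ has weights $x_i-x_j$, for $i\in I$ and $j\notin I$. A basis vector of $\Lambda^kU$ omits exactly one index $i\in I$, so $E_U$ has weights $h_I-x_i-x_j$. Bott's formula gives

$$
N=\sum_I\ \prod_{i\in I,\ j\notin I}\frac{h_I-x_i-x_j}{x_i-x_j}.\tag{2}
$$

Since (2) holds for all distinct integers $x_i$, it is an identity of rational functions.

### Proof of (vi)

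Let $m=n-1$, and substitute the $n$-th roots of unity for the $x_i$. If $I$ omits $j$, then $h_I=-x_j$. So each of the $n$ terms of (2) equals

$$
\prod_{i\ne j}\frac{2x_j+x_i}{x_j-x_i}
=\prod_{\zeta^n=1,\ \zeta\ne1}\frac{2+\zeta}{1-\zeta}
=\frac{2^n-(-1)^n}{3n}.
$$

Adding the $n$ terms proves (vi).

### Proof of (iv)

**Step 1: clear the denominator.** Let

$$\Delta(x)=\prod_{i<j}(x_j-x_i)=\det(x_i^a)_{0\le a,i<n}.$$

Define $y^I=(y_0,\dots,y_{n-1})$ by $y_i=h_I-x_i$ for $i\in I$ and $y_j=x_j$ for $j\notin I$. In the quotient $\Delta(y^I)/\Delta(x)$, a pair of indices inside $I$ contributes $-1$, and a pair outside $I$ contributes $1$. The mixed pairs contribute exactly the product in (2). Hence

$$
N\,\Delta(x)=(-1)^{\binom m2}\sum_I\Delta(y^I).\tag{3}
$$

**Step 2: take one coefficient.** The monomial $x_0^0x_1^1\cdots x_{n-1}^{n-1}$ has coefficient $N$ on the left of (3). On the right, expand

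$$\Delta(y^I)=\sum_w\operatorname{sgn}(w)\prod_iy_i^{w(i)}$$

over the permutations $w$ of $\{0,\dots,n-1\}$. For $j\notin I$, the variable $x_j$ occurs only in $y_j=x_j$. So only permutations fixing every $j\notin I$ contribute, and

$$
N=(-1)^{\binom m2}\sum_I\ \Bigl[\prod_{i\in I}x_i^i\Bigr]\ \det\bigl((h_I-x_i)^a\bigr)_{a,i\in I}.\tag{4}
$$

Here $[M]f$ is the coefficient of the monomial $M$ in $f$.

**Step 3: expand.** For $m$-element subsets $I,J$ of $\{0,\dots,n-1\}$, each listed in decreasing order, put

$$
\Sigma I=\sum_{a\in I}a,\qquad I!=\prod_{a\in I}a!,\qquad D_{IJ}=\det\Bigl(\frac1{(a-b)!}\Bigr)_{a\in I,\,b\in J}.
$$

Write $J\le I$ if, for every $t$, the $t$-th element of $J$ is at most the $t$-th element of $I$. If this fails at some $t$, the first $t$ columns of the matrix vanish outside its first $t-1$ rows, so $D_{IJ}=0$.

By the binomial theorem,

$$(h_I-x_i)^a=\sum_{b=0}^{n-1}\frac{a!}{b!}\,\frac{h_I^{\,a-b}}{(a-b)!}\cdot(-x_i)^b .$$

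This writes the matrix in (4) as a product of two matrices. The Cauchy–Binet formula gives

$$
\det\bigl((h_I-x_i)^a\bigr)_{a,i\in I}
=\sum_{J\le I}(-1)^{\Sigma J}\,\frac{I!}{J!}\,D_{IJ}\;h_I^{\,\Sigma I-\Sigma J}\,\det(x_i^b)_{i\in I,\,b\in J}.\tag{5}
$$

For each bijection $w:I\to J$, the multinomial theorem gives

$$
\Bigl[\prod_{i\in I}x_i^i\Bigr]\ h_I^{\,\Sigma I-\Sigma J}\prod_{i\in I}x_i^{w(i)}
=(\Sigma I-\Sigma J)!\,\prod_{i\in I}\frac1{(i-w(i))!}.
$$

Summing over $w$ with signs, we obtain

$$
\Bigl[\prod_{i\in I}x_i^i\Bigr]\ h_I^{\,\Sigma I-\Sigma J}\det(x_i^b)_{i\in I,\,b\in J}
=(\Sigma I-\Sigma J)!\;D_{IJ}.\tag{6}
$$

Together, (4), (5) and (6) give

$$
N=\sum_{J\le I}(-1)^{\Sigma J-\binom m2}\,\frac{I!}{J!}\,(\Sigma I-\Sigma J)!\;D_{IJ}^2.\tag{7}
$$

Finally, write $I=\{\lambda_j+m-j\}_{j=1}^m$ and $J=\{\mu_i+m-i\}_{i=1}^m$. The pairs $J\le I$ correspond exactly to the pairs $\mu\subset\lambda$ of the theorem. We have $\Sigma J-\binom m2=|\mu|$ and $\Sigma I-\Sigma J=|\lambda|-|\mu|$, and the entries of the determinant $D_{IJ}$ are $1/(i-j+\lambda_j-\mu_i)!$. So (7) is the formula in (iv), term by term. The theorem is proved. $\blacksquare$

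## 5. Remarks

**A direct proof of the fixed-point sum (2).** We recall the standard argument, which needs no equivariant theory. Let $R$ be the ring of rational polynomials in $x_0,\dots,x_{n-1}$ that are symmetric separately in the first $m$ and the last $n-m$ variables. Then $H^*(G,\mathbb Q)$ is the quotient of $R$ by the ideal generated by the fully symmetric homogeneous polynomials of positive degree [BT, §23]. The two groups of variables are the Chern roots of the duals of the tautological subbundle and quotient bundle. For homogeneous $f\in R$, put

$$L(f)=\sum_I\frac{f\bigl((x_i)_{i\in I};(x_j)_{j\notin I}\bigr)}{\prod_{i\in I,\,j\notin I}(x_i-x_j)}.$$

The product $\Delta\cdot L(f)$ is an alternating polynomial. So $L(f)$ is a polynomial of degree $\deg f-\dim G$, and it vanishes if $\deg f<\dim G$. As $L$ is linear over the symmetric polynomials, it induces a linear form on the line $H^{\rm top}(G,\mathbb Q)$. On the class $c_{\rm top}(TG)=\prod_{i<m\le j}(x_i-x_j)$, this form takes the value $\binom nm=\chi(G)$. Hence it equals $\int_G$. Applying it to $c_{\rm top}(E)$ gives (2).

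**Two numerical examples.** For $(n,k)=(4,2)$, the partitions $\lambda=\varnothing,(1),(1,1),(1,1,1)$ contribute $1,2,2,0$ to (iv). The total is $5$, in agreement with (vi). For $(n,k)=(5,2)$, put $x=(-2,-1,0,1,2)$ in (2). The nonzero terms are $1,1,10,10$, so $N=22$.

## References

[B] R. Bott, *A residue formula for holomorphic vector-fields*, J. Differential Geom. 1 (1967), 311–330.

[BRT] S. Billey, B. Rhoades, V. Tewari, *Boolean product polynomials, Schur positivity, and Chern plethysm*, arXiv:1902.11165.

[BT] R. Bott, L. W. Tu, *Differential Forms in Algebraic Topology*, Springer, 1982.

[DM] O. Debarre, L. Manivel, *Sur la variété des espaces linéaires contenus dans une intersection complète*, Math. Ann. 312 (1998), 549–574.

[ES] G. Ellingsrud, S. A. Strømme, *Bott's formula and enumerative geometry*, J. Amer. Math. Soc. 9 (1996), 175–193; arXiv:alg-geom/9411005.

[H] D. T. Hiep, *Identities involving (doubly) symmetric polynomials and integrals over Grassmannians*, arXiv:1607.04850.

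[J] J.-P. Jouanolou, *Théorèmes de Bertini et applications*, Birkhäuser, 1983.

[L] A. Lascoux, *Classes de Chern d'un produit tensoriel*, C. R. Acad. Sci. Paris Sér. A 286 (1978), 385–387.

[T1] E. A. Tevelev, *Generic algebras*, Transform. Groups 1 (1996), 127–151.

[T2] E. A. Tevelev, *Subalgebras and discriminants of anticommutative algebras*, Izv. Math. 63:3 (1999), 583–598; arXiv:math/9912034.

[T3] E. A. Tevelev, *Projectively dual varieties*, arXiv:math/0112028.
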